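\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcounter{steps}[subsection]
\newtheorem{step}[steps]{Step}

\newcommand{\on}{\operatorname}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
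\newcommand{\gk}{\widehat{\fg}_{\kappa}}
\newcommand{\Wk}{\sW_{\kappa}}
\newcommand{\Mod}{\text{\textendash}\mathsf{mod}}
\newcommand{\Whit}{\mathsf{Whit}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\uHom}{\underline{\on{Hom}}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ind}{\on{ind}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Oblv}{\on{Oblv}}
\newcommand{\heart}{\heartsuit}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\xrightarrow{\simeq}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{The affine Skryabin theorem via Heisenberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raskin's affine Skryabin theorem identifies the Whittaker category of
Kac--Moody representations with the renormalized derived category of
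modules over the affine $\sW$-algebra. We give a short proof, for every
reductive group and every level.

The proof uses a one-parameter family of filtrations that degenerate the
Kac--Moody algebra to a Heisenberg algebra. Varying the parameter reduces
the comparison of Whittaker invariants and coinvariants to the
Stone--von Neumann theorem. Fixing it reduces the required
Drinfeld--Sokolov cohomology to the Poincar\'e lemma. An adjunction
argument then gives the equivalence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Skryabin showed that modules over a finite $\sW$-algebra are the same as
Whittaker modules over the Lie algebra \cite[Appendix]{Pre}. Raskin
\cite{Ras1} proved the affine analogue, which had been predicted by
Gaitsgory. His proof draws on a good deal of geometry and homological
algebra. We show that most of it can be replaced by two calculations with
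Heisenberg algebras.

\subsection{Lie-theoretic notation}\label{ss:notation}

Let $k$ be a field of characteristic $0$, and put $K=k((t))$ and
$O=k[[t]]$. Let $G$ be a split reductive group, and let
$\fg=\bigoplus_p\fg_p$ be the grading of its Lie algebra by height. Thus
$\fn=\fg_{\geq 1}$ and $\fb^-=\fg_{\leq 0}$. Choose a non-degenerate
invariant symmetric form on $\fg$, and let $f\in\fg_{-1}$ be the principal
nilpotent that pairs to $1$ with each Chevalley generator of $\fn$.
For $x,y\in\fg((t))$, set:
\[
\psi(x)=\on{Res}\,(f,x)\,dt, \qquad \omega(x,y)=\psi([x,y]).
\]
So $\psi$ is the Whittaker character on $\fn((t))$ and is zero on
$\fb^-((t))$.

For $n\geq 0$, define:
\[
\fn_n=\bigoplus_{p\geq 1}t^{-np}\fg_p[[t]], \qquad
\fb_n=\bigoplus_{p\leq 0}t^{n(1-p)}\fg_p[[t]], \qquad
\fri_n=\fn_n\oplus\fb_n.
\]
These are the Lie algebras of subgroups $N_n$, $B_n$ and $I_n$ of $G(K)$.
The last is the group denoted $\mathring{I}_n$ in \cite{Ras1}, and $\psi$
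is a character of it. We have $I_0=G(O)$, while $I_n=N_nB_n$ is
prounipotent for $n\geq 1$. The $N_n$ increase to $N(K)$ and the $B_n$
decrease to $1$. The number $\Delta=\dim\fn_{n+1}/\fn_n$ does not depend
on $n$.

\subsection{The two categories}

Fix any level $\kappa$. Let $\gk\Mod$ be the renormalized DG category of
Kac--Moody modules from \cite{FG}, and let $\Psi:\gk\Mod\to\Vect$ be the
Drinfeld--Sokolov functor. Put:
\[
P_n=\ind_{\fri_n}^{\gk}(\psi), \qquad \Wk^n=H^{-n\Delta}\Psi(P_n).
\]
Here $P_0=\bV_\kappa$ is the vacuum module, and $\Wk^0$ is the vertex
algebra $\Wk$. Each $\Wk^n$ lies in the Grothendieck abelian category
$\sA$ of vertex modules over $\Wk$; no grading is imposed on these modules.

As in \cite[\S 5.1]{Ras1},\footnote{Numbered references to \cite{Ras1}, and
our description of its proof, follow the first arXiv version.}
$\Wk\Mod$ is the ind-completion of the full subcategory of $D^+(\sA)$
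that the $\Wk^n$, $n\geq 0$, generate under cones and shifts.

\begin{thm}[Raskin, {\cite[Theorem 5.1.1]{Ras1}}]\label{t:main}
The $(N(K),\psi)$-invariants and coinvariants of $\gk\Mod$ are
canonically equivalent. Writing $\Whit(\gk\Mod)$ for either, there is a
canonical equivalence:
\[
\Whit(\gk\Mod)\simeq\Wk\Mod.
\]
The projection from $\gk\Mod$ to the coinvariants, followed by this
equivalence and by the forgetful functor to $\Vect$, is $\Psi$.
\end{thm}

\subsection{What did the proof require until now?}

The argument of \cite{Ras1} has three substantial parts.

\begin{itemize}
\item Averaging from $I_n$ to $I_{n+1}$ is shown to be fully faithful and,
up to a shift, left adjoint to averaging back. This uses cleanness along
closures of semi-infinite orbits, and a theorem on affine Springer fibers.

\item The complex $\Psi(P_n)$ is computed with the Kazhdan--Kostant
filtration. That filtration is unbounded below, and convergence is
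obtained from a theory of bifiltered categories.

\item A $t$-structure on the Whittaker category is constructed and its
heart is identified. This uses amplitude estimates for averaging functors
and the geometry of regular centralizers.
\end{itemize}

We know of no other proof of Theorem \ref{t:main}. The comparison of
invariants with coinvariants was obtained earlier for $GL_n$ by Beraldo
\cite{Ber}, using Fourier transforms. Gaitsgory \cite{Gai} gave another
proof for all $G$, using a global curve and the Ran space together with
some of Raskin's geometric results.

\subsection{The method}

We assign weights to the operators $\overline{x}=x-\psi(x)$ in such a way
that the leading term of $[\overline{x},\overline{y}]$ is the scalar
$\omega(x,y)$. The weights depend on a real parameter $r$, and for suitable
$r$ the elements of negative weight span $\fri_n$. This one construction
takes care of the three parts above.

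\begin{itemize}
\item As $r$ grows, the negative part changes from $\fri_n$ to
$\fri_{n+1}$ in finitely many steps. Each step takes place in a
finite-dimensional Heisenberg group.

\item For fixed $r$, the weights give a filtration on the BRST complex of
\emph{any quotient} of $P_n$, and this filtration is bounded below. The
associated graded differential is a sum of Koszul and de Rham
differentials. Exactness and faithfulness of $\Psi$ follow at once, as
does a presentation of $\Wk^n$.

\item The functor $\Psi$ and the forgetful functor on $D^+(\sA)$ are then
corepresented by matching towers. So the counit of the evident adjunction
is invertible, and faithfulness gives the same for the unit.
\end{itemize}

None of the tools listed in the previous subsection is needed. The affine
Grassmannian appears only at the very end, where its ind-properness shows
that the generator $\Wk^0$ is redundant.

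\subsection{Where the ideas come from}

The groups $I_n$, the modules $\Wk^n$, and the plan of approximating the
Whittaker category by $I_n$-invariants are Raskin's, with a $p$-adic
precedent in \cite{Rod}. Theorems \ref{t:approx} and \ref{t:ds}(1) below
are also results of \cite{Ras1}; what is new is their proofs. Three formal
arguments are adapted from that paper and are written out here:
\S\ref{ss:limit}, Lemma \ref{l:corep}, and Step \ref{st:cons} of
\S\ref{ss:ff} correspond to its Lemma 2.9.1, Proposition 5.9.1, and
Theorem 5.10.1. Its Appendix B already uses a fractional grading to bound a
filtration of $P_n$ from below, though with commutative associated graded.

Moving a grading through critical values and applying Stone--von Neumann
at each of them is the method of Gomez--Gourevitch--Sahi \cite{GGS} for
groups over local fields. It is a form of the root exchange of \cite{GRS};
see also \cite{MW}. Our weights are Moy--Prasad degrees corrected by two
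constants, and Yang \cite{Yan} has related the groups $I_n$ to Moy--Prasad
theory in a different way. For finite $\sW$-algebras, the filtered proof of
Skryabin's theorem is due to Gan--Ginzburg \cite{GG}, and the idea of
splitting off a Weyl algebra is prominent in Losev's work \cite{Los}.
Dhillon--Raskin \cite[\S 4]{DR}, starting from Theorem \ref{t:main},
describe $I_n$-equivariance in terms of the action of $\Wk$; this is
closely related to Theorem \ref{t:ds}(2).

\subsection{Outline}

In \S\ref{s:approx} we define the weights and compare invariants with
coinvariants, for an arbitrary category with a loop group action.
In \S\ref{s:ds} we compute Drinfeld--Sokolov reductions. The equivalence is
proved in \S\ref{s:skryabin}.

We take for granted the formalism of group actions on categories
(\S\ref{ss:conv}), the construction of $\gk\Mod$ (\S\ref{ss:km}), and the
classical description of the generators of the vertex algebra $\Wk$
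(Theorem \ref{t:generators}). No result of \cite{Ras1} is assumed.

\subsection{Conventions on group actions}\label{ss:conv}

Limits and colimits of categories are formed among cocomplete DG categories
and continuous functors. We write $\uHom$ for the complex of maps and
$\Ext^i$ for its cohomology. A reference for the rest of this subsection
is \cite{Ber}.

Let $G(K)$ act on $\sC$ at level $\kappa$. Suppose $H\subseteq G(K)$ is a
prounipotent group subscheme on whose Lie algebra $\omega$ vanishes. Then
$\psi$ is a character of $H$, and the Kac--Moody extension splits uniquely
over $H$. We abbreviate $\sC^{H,\psi}$ to $\sC^H$. This is a full
subcategory of $\sC$, and the inclusion has a continuous right adjoint
$e_H$. The functor $e_H$ is convolution with $\delta_H$, the constant sheaf
of $H$ twisted by $\psi$. We use the following properties.

\begin{enumerate}
\item[(A1)] If $H=H'H''$ for subgroups $H'$ and $H''$, then
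$e_H=e_{H'}e_{H''}=e_{H''}e_{H'}$. In particular, $e_H=e_{H'}$ on
$\sC^{H''}$.

\item[(A2)] We have $\colim_l e_{B_l}=\on{id}$, because
$\colim_l\delta_{B_l}$ is the delta sheaf at $1$.

\item[(A3)] The invariants are $\sC^{N(K),\psi}=\bigcap_m\sC^{N_m}$. The
coinvariants are $\sC_{N(K),\psi}=\colim_m\sC^{N_m}$, with transition
functors $e_{N_{m+1}}$. A continuous functor out of $\sC$ factors through
the projection $\pi:\sC\to\sC_{N(K),\psi}$ exactly when it inverts all the
maps $e_{N_m}M\to M$, and the factorization is then unique.
\end{enumerate}

For $n\geq 1$, we write $\sC_n=\sC^{I_n}$.

\subsection{Conventions on Kac--Moody modules}\label{ss:km}

Let $\sC=\gk\Mod$; see \cite[\S\S 22--23]{FG} and \cite{Ras2}. This
category is compactly generated. It has a $t$-structure compatible with
filtered colimits, and $\sC^+$ is the bounded below derived category of
smooth modules. Compact objects lie in $\sC^+$.

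The equivariant category $\sC^{I_n}$ consists of Harish-Chandra modules.
That is, it inherits a $t$-structure, and $M\mapsto M\otimes -\psi$ is a
continuous, conservative, $t$-exact functor $\sC^{I_n}\to\Rep(I_n)$ whose
left adjoint is induction. Here $\Rep(I_n)$ is the ind-completion of the
bounded derived category of finite-dimensional representations. This
includes the case $I_0=G(O)$. So $P_n$ is compact both in $\sC^{I_n}$ and
in $\sC$.

For $n\geq 1$, every finite-dimensional representation of $I_n$ is an
iterated extension of trivial ones. Hence $P_n$ generates $\sC_n$, and for
$M\in\sC_n$:
\begin{equation}\label{eq:detect}
M\in\sC_n^{\geq 0} \iff \Ext^{i}(P_n,M)=0 \text{ for all } i<0.
\end{equation}
For $M\in\sC^+$, the complex $\uHom(P_n,M)$ is computed by continuous
Chevalley cochains of $\fri_n$ with coefficients in $M\otimes-\psi$.

\section{Approximating the Whittaker model by root exchange}\label{s:approx}

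\subsection{}

Throughout this section, $\sC$ is any category with an action of $G(K)$ at
level $\kappa$. Our goal is the following result.

\begin{thm}\label{t:approx}
Let $n\geq 1$.
\begin{enumerate}
\item The functor $e_{I_{n+1}}[2\Delta]:\sC_n\to\sC_{n+1}$ is fully
faithful, with right adjoint $e_{I_n}$.
\item The restriction of $\pi$ to $\sC_n$ is fully faithful and has a
continuous right adjoint. The subcategories $\pi(\sC_n)$ increase with $n$
and generate $\sC_{N(K),\psi}$.
\item There is a canonical equivalence
$\sC_{N(K),\psi}\simeq\sC^{N(K),\psi}$.
\end{enumerate}
\end{thm}

\subsection{Weights}\label{ss:weights}

Choose an integer $h\geq 1$ with $\fg_p=0$ for $|p|\geq h$, and put
$\eps=1/(2h)$. Call a non-zero element of some $t^j\fg_p$
\emph{homogeneous}. For a real number $r\geq 1+2\eps$, the \emph{weight} of
such an element is:
\begin{equation}\label{eq:weight}
w_r(x)=-j-rp+
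\begin{cases}
\eps & \text{if } p\geq 1,\\
r-1-\eps & \text{if } p\leq 0.
\end{cases}
\end{equation}
Let $\fj_r\subseteq\fg((t))$ be the closed span of the homogeneous elements
of negative weight.

\begin{lem}\label{l:weights}
Let $x$ and $y$ be homogeneous.
\begin{enumerate}
\item If $[x,y]\neq 0$ in $\fg((t))$, then
$w_r([x,y])\leq w_r(x)+w_r(y)-\eps$.
\item If $\omega(x,y)\neq 0$, then $w_r(x)+w_r(y)=0$. If the Kac--Moody
cocycle is non-zero on $(x,y)$, then $w_r(x)+w_r(y)\geq 2\eps$.
\item As a function of $r$, the weight $w_r(x)$ is strictly decreasing for
$x\in\fn((t))$ and strictly increasing for $x\in\fb^-((t))$.
\item If $r=n+2\eps$ for an integer $n\geq 1$, then every weight is an odd
multiple of $\eps$, and $\fj_r=\fri_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The term $-j-rp$ is additive under brackets, and both constants in
\eqref{eq:weight} are at least $\eps$. Since $\fn$ and $\fb^-$ are
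subalgebras, $[x,y]$ has the same constant as one of $x$ and $y$. This
gives (1).

If $\omega(x,y)\neq 0$, the bidegrees $(j,p)$ of $x$ and $y$ add up to
$(-1,1)$. Each constant then occurs once, so the weights add up to
$1-r+\eps+(r-1-\eps)=0$. For the cocycle, the bidegrees add up to $(0,0)$,
and only the constants remain. This gives (2).

For (3), the slopes in $r$ are $-p$ and $1-p$ respectively.

For $r=n+2\eps$, formula \eqref{eq:weight} reads:
\[
w_r(x)=
\begin{cases}
-(j+np)-(2p-1)\eps & \text{if } p\geq 1,\\
-(j+np-n+1)+(1-2p)\eps & \text{if } p\leq 0.
\end{cases}
\]
Since $1=2h\eps$ and $0<|2p-1|\eps<1$, we get (4).
\end{proof}

We also need to know where $\omega$ is non-degenerate. Since $\on{ad}f$ is
injective on $\fn$, the centralizer $\fg^f$ lies in $\fb^-$. Fix a graded
complement $\fq$ to $\fg^f$ in $\fb^-$. The formula
$\omega(x,y)=\on{Res}\,([f,x],y)\,dt$ shows that $\fg^f((t))$ is the radical
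of $\omega$. For reasons of degree, $\fn((t))$ and $\fq((t))$ are
isotropic, and:
\begin{equation}\label{eq:perfect}
\omega:\ t^j\fg_p\times t^{-1-j}\fq_{1-p}\to k
\quad\text{is a perfect pairing for } p\geq 1.
\end{equation}

\subsection{Stone--von Neumann}\label{ss:svn}

Fix $r$, write $\fj=\fj_r$, and let $V$ be the span of the homogeneous
elements of weight $0$. It is finite-dimensional. By Lemma \ref{l:weights}:
\begin{equation}\label{eq:heis}
[\fj+V,\fj+V]\subseteq\fj, \qquad \omega(\fj+V,\fj)=0.
\end{equation}
Elements of non-positive weight have $j+rp>0$, so they lie in the
pronilpotent radical of a parahoric subalgebra. Therefore, every subspace
between $\fj$ and $\fj+V$ is the Lie algebra of a prounipotent subgroup of
$G(K)$, and these subgroups normalize each other. Let $J_r$ be the one with
Lie algebra $\fj_r$.

\begin{lem}\label{l:svn}
Let $U,U'\subseteq V$ be isotropic subspaces of dimension $d$ that are
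perfectly paired by $\omega$. Let $H$ and $H'$ be the groups with Lie
algebras $\fj+U$ and $\fj+U'$. Then $e_{H'}[2d]:\sC^H\to\sC^{H'}$ is an
equivalence, with inverse $e_H$.
\end{lem}

\begin{proof}
By symmetry, it is enough to prove:
\[
\delta_H\star\delta_{H'}\star\delta_H\simeq\delta_H[-2d].
\]
By \eqref{eq:heis}, the kernel of $\psi|_{J_r}$ is normal in the group
$H'H$. After dividing by it, we are computing with holonomic $D$-modules on
a finite-dimensional unipotent group.

The convolution $\sL=\delta_{H'}\star\delta_H$ is the constant sheaf of
$H'H$ twisted by the function $x'x\mapsto\psi(x')+\psi(x)$. The subgroup $H$
has codimension $d$, so we have the Gysin triangle:
\[
\delta_H[-2d]\to\sL\to\jmath_*\jmath^*\sL,
\]
where $\jmath$ is the inclusion of the complement of $H$. Convolve it on
the left with $\delta_H$. The first term does not change. The last becomes
$\jmath_*\sG$, where $\sG$ is $(H,\psi)$-equivariant on both sides. We claim
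that $\sG=0$.

Suppose $\sG$ has a non-zero fiber at a geometric point $g=\exp(y)\notin H$.
Comparing the two equivariances along $gH=Hg$ gives $\psi\circ\Ad_g=\psi$ on
$\fj+U$. But \eqref{eq:heis} gives $\psi(\Ad_g x)=\psi(x)+\omega(y,x)$ there.
As $y$ has a non-zero component in $U'$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:approx}(1)}

Let $r$ run from $n+2\eps$ to $n+1+2\eps$, so that $J_r$ starts at $I_n$ and
ends at $I_{n+1}$. The group $J_r$ is locally constant away from the finitely
many values of $r$ at which $V\neq 0$, and the endpoints are not among these.

At such a value, write $V=V_+\oplus V_-$ with $V_+\subseteq\fn((t))$ and
$V_-\subseteq\fb^-((t))$. Let $J_-$ and $J_+$ be the groups just before and
just after it. By Lemma \ref{l:weights}(3), their Lie algebras are $\fj+V_-$
and $\fj+V_+$. By Lemma \ref{l:weights}(2) and \eqref{eq:perfect}, we may
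apply Lemma \ref{l:svn} to $U=V_-\cap\fq((t))$ and $U'=V_+$. Then
$H\subseteq J_-$ and $H'=J_+$, so the functor:
\[
e_{J_+}[2\dim V_+]:\ \sC^{J_-}\subseteq\sC^H\isom\sC^{J_+}
\]
is fully faithful, with right adjoint $e_{J_-}e_H=e_{J_-}$.

It remains to compose these functors. Each $J_r$ is the product of
$J_r\cap N(K)$, which increases with $r$, and $J_r\cap B^-(K)$, which
decreases. By (A1), each forward functor averages over the first factor
only, and each backward functor over the second only. So, apart from the
shifts, the composites are $e_{N_{n+1}}=e_{I_{n+1}}$ on $\sC_n$ and
$e_{B_n}=e_{I_n}$ on $\sC_{n+1}$. The dimensions of the spaces $V_+$ add up
to $\dim\fn_{n+1}/\fn_n=\Delta$. \qed

\begin{example}
For $\fg=\mathfrak{sl}_2$, take $\eps=1/4$. The lines $t^{2n}\fg_{-1}$ and
$t^{2n+1}\fg_{-1}$ leave $\fj_r$ at $r=n+5/8$ and $r=n+9/8$; these two steps
just forget some equivariance. At $r=n+5/4$, the line $t^n\fg_0$ is exchanged
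for $t^{-n-1}\fg_1$, and this step is an equivalence.
\end{example}

\subsection{Proof of Theorem \ref{t:approx}(2) and (3)}\label{ss:limit}

For $1\leq m\leq l$, the product $N_mB_l=I_m\cap I_l$ is a group. So
$e_{N_m}$ and $e_{B_l}$ commute, by (A1). Put
$\sC_{m,l}=\sC^{N_m}\cap\sC^{B_l}$. For fixed $m$, these are increasing full
subcategories of $\sC^{N_m}$, and their inclusions have the continuous right
adjoints $e_{B_l}$. By (A2):
\[
\colim_l\sC_{m,l}=\sC^{N_m}=\lim_l\sC_{m,l}.
\]
Substitute this into (A3), and restrict to the cofinal set of pairs with
$m=l$. We obtain:
\[
\sC_{N(K),\psi}=\colim_n\,(\sC_n,e_{I_{n+1}}), \qquad
\sC^{N(K),\psi}=\lim_n\,(\sC_n,e_{I_n}),
\]
where $\sC_n$ maps to the colimit by $\pi$.

Shifting the $n$th term of the colimit by $[2n\Delta]$ turns its transition
functors into those of part (1). A colimit along functors with continuous
right adjoints is the limit along those adjoints, and its insertion functors
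are left adjoint to the evaluation functors
\cite[Chapter 1, Proposition 2.5.7]{GR}. This proves (3). Since the
transition functors are fully faithful, the insertion of $M\in\sC_n$ is the
compatible system of its images in the $\sC_m$, $m\geq n$. So insertion is
fully faithful, and (2) follows. \qed

\begin{rem}
The units of our adjunctions come from the Gysin maps
$\delta_{J_r}\to\delta_{J_+}[2\dim V_+]$, which do not involve $\fq$. They
compose to the Gysin maps for $N_m\subseteq N_{m+1}$. Thus the equivalence in
(3) sends $\pi(M)$ to $\colim_m e_{N_m}M[2m\Delta]$, which is the formula for
Gaitsgory's comparison functor.
\end{rem}

\section{Drinfeld--Sokolov reduction of Harish-Chandra modules}\label{s:ds}

\subsection{}

From now on, $\sC=\gk\Mod$. We first recall the BRST complex and the
generators of $\Wk$. We then prove Theorem \ref{t:ds}, which contains all the
representation theory that we need.

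\subsection{The BRST complex}\label{ss:brst}

Let $\{x_a\}$ be the topological basis $\{t^je_\alpha\}$ of $\fn((t))$, with
structure constants $\gamma_{aa'}^{a''}$. Let $b_a$ and $c^a$ be the dual
Clifford generators, of cohomological degrees $-1$ and $1$. For every
$m\geq 0$, their Fock module $\Lambda$ is generated by a vector $\ket{m}$ of
degree $-m\Delta$ with:
\[
b_a\ket{m}=0 \text{ for } x_a\in\fn_m, \qquad
c^a\ket{m}=0 \text{ for } x_a\notin\fn_m.
\]
Write $\overline{x}=x-\psi(x)$ for $x\in\fg((t))$. The BRST complex of a
smooth module $M$ is $M\otimes\Lambda$ with the differential:
\begin{equation}\label{eq:d}
d=\sum_a\overline{x}_a\,c^a
-\frac12\sum_{a,a',a''}\gamma_{aa'}^{a''}\,c^ac^{a'}b_{a''}.
\end{equation}
For complexes of modules, we totalize using direct sums. The functor $\Psi$
is the continuous functor that is given by this construction on compact
objects.

The vector $v_m=1\otimes\ket{m}$ is a cocycle in $P_m\otimes\Lambda$. We use
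the same name for its class in $\Wk^m=H^0\Psi(P_m[-m\Delta])$.

\begin{lem}\label{l:corep}
The BRST complex computes $\Psi$ on all of $\sC^+$. Moreover, there are maps
$\alpha_m:P_{m+1}[-(m+1)\Delta]\to P_m[-m\Delta]$ for $m\geq 1$, with
$\Psi(\alpha_m)v_{m+1}=v_m$, such that:
\[
\colim_m\Ext^i(P_m[-m\Delta],M)\to H^i\Psi(M),
\qquad \varphi\mapsto\Psi(\varphi)v_m,
\]
is an isomorphism for all $M\in\sC$ and all $i$.
\end{lem}

\begin{proof}
Let $M$ be a bounded below complex of smooth modules. For $1\leq m\leq l$,
let $C_{m,l}$ be the continuous Chevalley complex of $\fn_m\oplus\fb_l$ with
coefficients in $M\otimes-\psi$, with degrees lowered by $m\Delta$.
Restriction of cochains gives $C_{m,l}\to C_{m,l+1}$.

Let $\theta_m\in\det(\fn_{m+1}/\fn_m)^\vee$ be the product of generators
$c^a$ normalized by $\theta_m\ket{m+1}=\ket{m}$. For $l>m$, regard it as a
form on $\fn_{m+1}\oplus\fb_l$. Its product with any form that restricts to
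zero on $\fn_m\oplus\fb_l$ vanishes. It is closed, because this subalgebra
acts on the quotient nilpotently, hence with trace zero. So right
multiplication by $\theta_m$ is a chain map $C_{m,l}\to C_{m+1,l}$, and it
commutes with the restriction maps.

We compute the colimit of the $C_{m,l}$ in two ways. Since
$\colim_l\fb_l^\vee=0$, the colimit over $l$ is the Chevalley complex of
$\fn_m$. This is the subcomplex
$M\otimes\bigwedge(\fn_m^\vee)\ket{m}$ of $M\otimes\Lambda$, and these
subcomplexes exhaust $M\otimes\Lambda$. On the other hand, the pairs with
$m=l$ are cofinal. So, naturally in $M$:
\[
M\otimes\Lambda=\colim_m C_{m,m}\simeq\colim_m\uHom(P_m[-m\Delta],M).
\]
By Yoneda, the transition maps come from maps $\alpha_m$. The right hand side
is then a continuous functor of $M\in\sC$, so it is $\Psi$. The identity of
$P_m[-m\Delta]$ corresponds to $v_m$, which gives the remaining assertions.
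\end{proof}

\subsection{Generators of the $\sW$-algebra}\label{ss:generators}

We write fields as $\phi(z)=\sum_j\phi_{(j)}z^{-j-1}$. The complex
$\bV_\kappa\otimes\Lambda$ is a DG vertex algebra, and $M\otimes\Lambda$ is a
DG module over it. It is generated by the currents $y(z)$, $y\in\fg$, and the
ghosts $b_\alpha(z)$ and $c^\alpha(z)$. Here $y_{(j)}=t^jy$, the mode
$b_{\alpha,(j)}$ is the generator $b_a$ for $x_a=t^je_\alpha$, and
$c^\alpha_{(j)}$ is the generator $c^a$ for $x_a=t^{-j-1}e_\alpha$.

At every level, this vertex algebra is graded by \emph{conformal dimension}.
For $y,e_\alpha\in\fg_p$, the fields $y(z)$ and $b_\alpha(z)$ have dimension
$1-p$, and $c^\alpha(z)$ has dimension $p$. For $y\in\fb^-$, let
$\widehat{y}(z)$ be the usual corrected current. It is the sum of $y(z)$ and a
linear combination of the fields ${:}b_\alpha(z)c^\beta(z){:}$ of the same
dimension.

Choose a basis $\{\xi_i\}$ of $\fg^f$ with $\xi_i\in\fg_{1-d_i}$. Note that
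$d_i\geq 1$.

\begin{thm}[Feigin--Frenkel \cite{FF}, de Boer--Tjin \cite{dBT}]
\label{t:generators}
The cohomology $\Wk$ of $\bV_\kappa\otimes\Lambda$ is concentrated in
degree $0$. The cocycles in the vertex subalgebra generated by the
$\widehat{y}$, $y\in\fb^-$, map isomorphically onto it. This algebra of
cocycles is strongly generated by elements $W^i$ of dimension $d_i$, where
$W^i-\widehat{\xi}_i$ is a normally ordered polynomial in the $\widehat{y}$ of
dimension less than $d_i$ and their derivatives.
\end{thm}

See \cite[\S 15.2]{FBZ}, or \cite[Theorem 4.1]{KW} for this
formulation.\footnote{The proofs work over any field of characteristic $0$.
For reductive $\fg$, one takes the tensor product over the simple factors and
the center, with $W^i=\xi_i$ on the center.} We use two consequences.

First, $M\otimes\Lambda$ is a complex of $\Wk$-modules. Extending from compact
objects, we obtain a continuous functor to the unbounded derived category:
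\[
\widetilde{\Psi}:\sC\to D(\sA), \qquad \Oblv\circ\widetilde{\Psi}=\Psi.
\]

Second, $W^i(z)-\xi_i(z)$ is a linear combination of normally ordered
monomials of dimension $d_i$ in the ghosts, the currents of $\fb^-$, and their
derivatives. Each of these monomials contains at least two factors or at least
one derivative.

\subsection{The main calculation}

Fix $n\geq 1$, and choose a total order on the modes $W^i_{(j)}$ with
$j<nd_i$. A \emph{standard monomial} is an ordered product of such modes.

\begin{thm}\label{t:ds}
\leavevmode
\begin{enumerate}
\item For non-zero $M\in\sC_n^\heart$, the cohomology of $\Psi(M)$ is non-zero
and concentrated in degree $-n\Delta$.
\item For $Y\in\sA$, evaluation at $v_n$ gives a bijection:
\[
\Hom_{\sA}(\Wk^n,Y)\isom
\{y\in Y \mid W^i_{(j)}y=0 \text{ for all } i \text{ and all } j\geq nd_i\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $r=n+2\eps$ and write $w=w_r$. By Lemma \ref{l:weights}(4), no weight is
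zero and the elements of negative weight span $\fri_n$. All filtrations below
are increasing, exhaustive, and indexed by $\eps\bZ$.

\begin{step}\label{st:filter}
We filter $P_n$ and its quotients.

By \eqref{eq:perfect}, there is a homogeneous basis $\{y^a\}$ of
$\fq[t,t^{-1}]$ dual to $\{x_a\}$ under $\omega$, and $w(y^a)=-w(x_a)$. The
elements $x_a$, $y^a$ and $t^j\xi_i$ form a basis of $\fg[t,t^{-1}]$. Note that
$w(t^j\xi_i)>0$ exactly when $j<nd_i$.

Let $F_sP_n$ be the span of the vectors
$\overline{z}_1\cdots\overline{z}_q\cdot 1$, where the $z_l$ are homogeneous
and $\sum w(z_l)\leq s$. For homogeneous $x$ and $y$, we have:
\[
[\overline{x},\overline{y}]
=\omega(x,y)+\overline{[x,y]}+(\text{Kac--Moody cocycle})(x,y).
\]
Give scalars weight $0$. By Lemma \ref{l:weights}, the first term on the right
has weight $w(x)+w(y)$ if it is non-zero, and the other two have smaller
weight. Also, $\overline{x}\cdot 1=0$ when $w(x)<0$. By induction on $q$, the
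space $F_sP_n$ is therefore spanned by the ordered monomials of total weight at
most $s$ in the basis elements of positive weight. By PBW, these monomials are
linearly independent. In particular, $F_sP_n=0$ for $s<0$.

The operator $\overline{x}$ induces an operator $\sigma(x)$ of degree $w(x)$ on
$\gr P_n$, and $[\sigma(x),\sigma(y)]=\omega(x,y)$. It follows that:
\[
\gr P_n=k[u_a]\otimes S, \qquad S=k[\,\sigma(t^j\xi_i) \mid j<nd_i\,].
\]
Here, for each $a$, the one of $x_a$ and $y^a$ with positive weight acts by
$u_a$, and the other acts by $\pm\partial/\partial u_a$.

Let $M$ be a non-zero quotient of $P_n$, with the quotient filtration. The
kernel of $\gr P_n\to\gr M$ is stable under every $u_a$ and
$\partial/\partial u_a$. In characteristic $0$, this forces it to be
$k[u_a]\otimes S'$ for a subspace $S'\subseteq S$. Thus:
\[
\gr M=k[u_a]\otimes E, \qquad E=S/S'.
\]
We have $E\neq 0$, since the filtration is bounded below.
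\end{step}

\begin{step}\label{st:koszul}
We compute the cohomology of $M\otimes\Lambda$ for such $M$.

Grade $\Lambda$ by giving $\ket{n}$ weight $0$, $b_a$ weight $w(x_a)$, and
$c^a$ weight $-w(x_a)$. The generators that kill $\ket{n}$ are exactly those of
negative weight. So the tensor product filtration on $M\otimes\Lambda$ vanishes
in negative indices.

The first sum in \eqref{eq:d} preserves this filtration. The second lowers it,
by Lemma \ref{l:weights}(1). Hence $\gr d=\sum_a\sigma(x_a)c^a$. This exhibits
$\gr(M\otimes\Lambda)$ as the tensor product of $E\otimes\ket{n}$ with one
two-term complex for each $a$, namely:
\[
k[u_a]\xrightarrow{\ \partial/\partial u_a\ }k[u_a]\,c^a
\quad\text{if } w(x_a)<0,
\qquad
k[u_a]\,b_a\xrightarrow{\ u_a\ }k[u_a]
\quad\text{if } w(x_a)>0.
\]
The infinite tensor product is the union of the finite ones. Each factor has
cohomology $k\cdot 1$. So the cohomology of $\gr(M\otimes\Lambda)$ is
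$E\otimes\ket{n}$, placed in degree $-n\Delta$.

The filtration is exhaustive and bounded below. Therefore, the cohomology of
$M\otimes\Lambda$ is concentrated in degree $-n\Delta$ too, and has associated
graded $E\neq 0$.
\end{step}

\begin{step}
We prove (1). Every non-zero object of $\sC_n^\heart$ receives a non-zero map
from $P_n$, by \eqref{eq:detect}. So every object has a well-ordered increasing
filtration whose successive quotients are quotients of $P_n$. The vanishing
from Step \ref{st:koszul} passes to extensions and filtered unions. Hence
$H^{-n\Delta}\Psi$ is exact on $\sC_n^\heart$. It is non-zero on a non-zero
object, because it is non-zero on a submodule of that object.
\end{step}

\begin{step}\label{st:symbols}
We claim that $W^i_{(j)}$ raises the filtration of $P_n\otimes\Lambda$ by at
most $w(t^j\xi_i)$, and that it induces $\sigma(t^j\xi_i)$ on the associated
graded.

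Say that a field $\phi$ of dimension $D$ has \emph{defect at least $\eta$} if
each $\phi_{(j)}$ raises the filtration by at most:
\[
rD-(j+1)-\eta.
\]
By \eqref{eq:weight}, this number is exactly the weight of $\phi_{(j)}$ in the
following cases: for a current of $\fb^-$ or for $c^\alpha$, with $\eta=\eps$;
and for $b_\alpha$, with $\eta=r-1-\eps\geq\eps$.

Defects add under normally ordered products. Indeed, the $j$th mode of
${:}\phi\phi'{:}$ is a sum of products of $\phi_{(l)}$ and $\phi'_{(l')}$ with
$(l+1)+(l'+1)=j+1$, and the sum is finite on each vector. A derivative adds
$r-1\geq 2\eps$ to the defect, since $(\partial\phi)_{(j)}=-j\phi_{(j-1)}$.

By \S\ref{ss:generators}, the field $W^i-\xi_i$ thus has defect at least
$2\eps$. As $w(t^j\xi_i)=rd_i-(j+1)-\eps$ and $\psi(t^j\xi_i)=0$, the claim
follows.

For $j\geq nd_i$, the vector $W^i_{(j)}v_n$ lies in a negative step of the
filtration, so it is zero. The standard monomials applied to $v_n$ are
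cocycles, and their symbols form the monomial basis of $S\otimes\ket{n}$. By
Step \ref{st:koszul}, their classes form a basis of $\Wk^n$.
\end{step}

\begin{step}
We prove (2). By Step \ref{st:symbols}, the evaluation map is well defined and
injective. Suppose that $y\in Y$ is killed by the $W^i_{(j)}$ with
$j\geq nd_i$. We first show that the standard monomials applied to $y$ span the
submodule that $y$ generates.

Call $d_{i_1}+\dots+d_{i_q}$ the \emph{size} of the word
$W^{i_1}_{(j_1)}\cdots W^{i_q}_{(j_q)}$. By strong generation, a mode of an
element of $\Wk$ of dimension $D$ acts on any given vector as a finite linear
combination of words of size at most $D$. In the commutator formula:
\[
[W^i_{(j)},W^{i'}_{(j')}]
=\sum_{s\geq 0}\binom{j}{s}\big(W^i_{(s)}W^{i'}\big)_{(j+j'-s)},
\]
the elements on the right have dimension less than $d_i+d_{i'}$. So the letters
of a word applied to $y$ may be permuted, modulo words of smaller size. If some
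letter kills $y$, move it to the right; otherwise, put the letters in standard
order. Induction on the size proves the assertion.

Now apply this to the vector $(v_n,y)\in\Wk^n\oplus Y$. The submodule it
generates has a spanning family that projects to a basis of $\Wk^n$. So this
submodule is the graph of a map $\Wk^n\to Y$ sending $v_n$ to $y$.
\end{step}
\end{proof}

\section{Proof of the affine Skryabin theorem}\label{s:skryabin}

\subsection{}

Theorem \ref{t:approx}(3) is the first assertion of Theorem \ref{t:main}, so we
may work with the coinvariants $\sD=\sC_{N(K),\psi}$.

Since $P_l\in\sC^{N_m}$ for $l\geq m$, Lemma \ref{l:corep} shows that $\Psi$
inverts the maps $e_{N_m}M\to M$. So does $\widetilde{\Psi}$, because
$\Oblv:D(\sA)\to\Vect$ is conservative. By (A3), there is a unique continuous
functor:
\[
\Phi:\sD\to D(\sA), \qquad \Phi\circ\pi=\widetilde{\Psi}.
\]
For $n\geq 0$, put $Q_n=\pi(P_n)[-n\Delta]$. Then $\Phi(Q_n)=\Wk^n$, by Theorems
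\ref{t:generators} and \ref{t:ds}. By Theorem \ref{t:approx}(2), the $Q_n$ with
$n\geq 1$ are compact generators of $\sD$. The maps $\alpha_m$ make them into a
tower.

\begin{thm}\label{t:ff}
The functor $\Phi$ is fully faithful on compact objects.
\end{thm}

\subsection{Proof of Theorem \ref{t:ff}}\label{ss:ff}

In this subsection, $m$ and $n$ are at least $1$.

\begin{step}\label{st:towers}
Evaluation at the vectors $v_m$ gives isomorphisms:
\begin{align}
\colim_m\Ext^i(Q_m,X)&\isom H^i\Phi(X) && \text{for } X\in\sD,
\label{eq:tower-d}\\
\colim_m\Ext^i(\Wk^m,Y)&\isom H^i(Y) && \text{for } Y\in D^+(\sA).
\label{eq:tower-w}
\end{align}

Indeed, both sides of \eqref{eq:tower-d} are cohomological functors that commute
with direct sums. So we may take $X=\pi(M)$ with $M\in\sC_n$. For $m\geq n$, the
map $e_{I_m}M=e_{N_m}M\to M$ is inverted both by $\pi$ and by $\uHom(P_m,-)$. As
$\pi$ is fully faithful on $\sC_m$, it identifies $\uHom(P_m[-m\Delta],M)$ with
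$\uHom(Q_m,X)$. Now use Lemma \ref{l:corep}.

Any vector in a $\Wk$-module is killed by the $W^i_{(j)}$ with $j\geq md_i$ once
$m$ is large. By Theorem \ref{t:ds}(2), $\colim_m\Hom_{\sA}(\Wk^m,-)$ is
therefore the forgetful functor on $\sA$. Applying this to an injective
resolution of $Y$ gives \eqref{eq:tower-w}.
\end{step}

\begin{step}\label{st:heart}
Give $\sD_m=\pi(\sC_m)$ the $t$-structure transported from $\sC_m$ by
$M\mapsto\pi(M)[-m\Delta]$. By Theorem \ref{t:ds}(1) and continuity, $\Phi$ is
$t$-exact on $\sD_m^+$ and kills no non-zero object of the heart.

For $n\leq m$, we have $Q_n=\pi(e_{I_m}P_n)[-n\Delta]$. This lies in $\sD_m^+$ by
\eqref{eq:detect}, since $\uHom(P_m,e_{I_m}P_n)=\uHom(P_m,P_n)$. Its image under
$\Phi$ is concentrated in degree $0$. Hence $Q_n\in\sD_m^\heart$.

Moreover, $\alpha_m:Q_{m+1}\to Q_m$ is an epimorphism in $\sD_{m+1}^\heart$.
Indeed, $\Phi(\alpha_m)$ is surjective, as its image contains the generator $v_m$
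of $\Wk^m$.
\end{step}

\begin{step}\label{st:cons}
Call $X\in\sD$ \emph{bounded below} if there is an integer $i$ such that
$\Ext^{<i}(Q_m,X)=0$ for all $m$. By Step \ref{st:heart}, each $Q_n$ is bounded
below. We claim that $\Phi(X)\neq 0$ whenever $X$ is bounded below and non-zero.

Take $i$ as large as possible, so that some $\Ext^i(Q_m,X)$ is non-zero. By
\eqref{eq:tower-d}, it is enough to show that every map:
\[
\Ext^i(Q_m,X)\to\Ext^i(Q_{m+1},X)
\]
is injective. This map is unchanged if we replace $X$ by its image $X'$ under the
right adjoint to $\sD_{m+1}\subseteq\sD$. By \eqref{eq:detect}, we have
$X'\in\sD_{m+1}^{\geq i}$. So the map is obtained by applying $\Hom(-,H^i(X'))$
to the epimorphism $\alpha_m$, and it is injective.
\end{step}

\begin{step}
Let $R$ be the right adjoint of $\Phi$; it need not be continuous. For
$Y\in D^+(\sA)$, Step \ref{st:towers} identifies the effect of the counit on
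cohomology with the composite:
\[
H^i\Phi R(Y)\simeq\colim_m\Ext^i(Q_m,R(Y))
=\colim_m\Ext^i(\Wk^m,Y)\simeq H^i(Y).
\]
So the counit $\Phi R(Y)\to Y$ is an isomorphism. Also, $R(Y)$ is bounded below,
by adjunction.

Let $X$ be the cone of the unit $Q_n\to R\Phi(Q_n)$. It is bounded below, and
$\Phi(X)=0$ by the triangle identity. By Step \ref{st:cons}, $X=0$. Therefore
$\Phi$ induces isomorphisms:
\[
\uHom(Q_m,Q_n)\isom\uHom(\Wk^m,\Wk^n).
\]
Every compact object is obtained from the $Q_n$ by cones, shifts and retracts, so
the theorem follows. \qed
\end{step}

\subsection{The vacuum module}

The definition of $\Wk\Mod$ also lists $\Wk^0$ among the generators. The next
lemma shows that this makes no difference.

\begin{lem}\label{l:vacuum}
The object $Q_0=\pi(\bV_\kappa)$ is compact.
\end{lem}

\begin{proof}
Since $\bV_\kappa$ is $B_1$-equivariant, we have
$Q_0=\pi(e_{N_1}\bV_\kappa)=\pi(e_{I_1}\bV_\kappa)$. By Theorem
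\ref{t:approx}(2), it is enough to show that $e_{I_1}\bV_\kappa$ is compact
in $\sC$.

This object is the convolution $\sF\star\bV_\kappa$, where $\sF$ is the direct
image of $\delta_{I_1}$ to $\Gr=G(K)/G(O)$. Up to a shift, $\sF$ is the
$*$-extension of a rank one local system on a finite-dimensional orbit. So it is
holonomic, and compact in $D_\kappa(\Gr)$. The object $\bV_\kappa$ is compact in
$\sC^{G(O)}$. It remains to recall why convolution preserves compactness. It is
the composite:
\[
D_\kappa(\Gr)\otimes\sC^{G(O)}
\to\big(D_\kappa(G(K))\otimes\sC\big)^{G(O)}
\simeq D(\Gr)\otimes\sC\to\sC.
\]
The first functor restricts equivariance from $G(O)\times G(O)$ to the diagonal,
and its right adjoint is $*$-averaging. The equivalence is the change of
variables $(g,x)\mapsto(g,gx)$. The last functor is de Rham cohomology along
$\Gr$. Because $\Gr$ is ind-proper, its right adjoint is the exterior product
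with the dualizing sheaf. Both right adjoints are continuous, as required.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
Consider the full subcategory of $\sD$ generated under cones and shifts by the
$Q_n$ with $n\geq 0$. By Lemma \ref{l:vacuum}, it consists of compact objects. It
generates $\sD$, so $\sD$ is its ind-completion. By Theorem \ref{t:ff}, $\Phi$
identifies it with the subcategory of $D^+(\sA)$ generated in the same way by the
$\Wk^n$. Passing to ind-completions gives $\sD\simeq\Wk\Mod$.

Under this equivalence, the forgetful functor $\Wk\Mod\to\Vect$ and
$\Oblv\circ\Phi$ are continuous functors that agree on the subcategory above. So
they agree everywhere. Finally, $\Oblv\circ\Phi\circ\pi=\Psi$ by construction.
\end{proof}

\end{document}
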